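\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SP}{\operatorname{SP}}
\newcommand{\Ind}[1]{\operatorname{Ind}[#1]}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof that Generalized Survey Propagation\\
is Belief Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Survey propagation} is a message-passing heuristic for $k$-SAT,
and is the endpoint $\rho=1$ of a family of algorithms $\SP(\rho)$
with $\rho\in[0,1]$. Maneva, Mossel and Wainwright proved that every
member of this family is belief propagation on a Markov random field
(MRF) over partial assignments. We prove their theorem in about a
page, from the definitions, on their MRF and for all $\rho$. Their
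proof, like its later simplification by Tu, Mao and Zhao, derives
general belief propagation equations and then specializes them. We
avoid that derivation. Each variable compatibility is a combination of
two indicators, so the variable update reduces to two probabilities
for a random set of clauses. The clause update reduces to the
probability that a random set of variables is empty. The same argument
identifies all variable weights with the cancellation on which the
theorem rests.
\end{abstract}

\section{Introduction}

Many problems in computer science ask for an assignment that meets a
collection of local constraints, and $k$-SAT is the standard example.
One way to look for a solution is to estimate the marginal of each
variable, fix the most biased variables, and repeat. The estimates can
be obtained from belief propagation (BP)~\cite{KFL01}, a general
message-passing method for Markov random fields. On random formulas
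near the satisfiability threshold, however, BP on the uniform
distribution over solutions performs poorly.

The survey propagation algorithm of M\'ezard, Parisi and
Zecchina~\cite{MPZ02} does much better in experiments. It came from
the cavity method of statistical physics, and at first appeared to be
an algorithm of a new kind. The main theorem of Maneva, Mossel and
Wainwright~\cite[Theorem 3]{MMW07} shows that it is again BP, applied
to a different distribution. Their distribution is on assignments in
$\{0,1,*\}^n$, with weight $\omega_*$ for each star and weight
$\omega_o$ for each assigned variable on which no clause relies. When
$\omega_o+\omega_*=1$, suitably initialized BP coincides with
$\SP(\omega_*)$.

\subsection{Our contributions}

We give a short and self-contained proof of this theorem. The original
proof rests on BP equations for arbitrary weights and messages, derived
in~\cite[Appendix B]{MMW07}. That derivation lists six forms of
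variable message and evaluates three sums over subsets. It then treats
three clause messages separately, using a sum over three-part
partitions and an inclusion--exclusion argument. The hypotheses of the
theorem enter only afterwards, to cancel terms.

We use the hypotheses before taking any sums, and the terms to be
cancelled never arise. There are two steps.
\begin{itemize}
\item At a variable, the constraint $\omega_o+\omega_*=1$ turns the
compatibility function into a combination of two indicators. The
incoming messages multiply to the law of a random set, so the outgoing
message is found by taking expectations of these indicators.
\item At a clause, we group terms by the set of other variables whose
literals are not false. All three outgoing values are then sums of one
product weight, either over the empty set or over all non-empty sets.
\end{itemize}
The proof applies to every formula and every order of updates, and it
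does not modify the MRF. It does not produce the BP equations for
$\omega_o+\omega_*\neq1$, which are used in the experiments
of~\cite{MMW07} but are no part of the theorem.

\subsection{Organization}

\begin{itemize}
\item Section~\ref{sec:prev} reviews earlier proofs and the ideas that
we take from them.
\item Section~\ref{sec:back} fixes notation and defines the two
algorithms.
\item Section~\ref{sec:mrf} defines the MRF, and states and proves the
theorem.
\item Section~\ref{sec:weights} shows that the form of the weights is
forced, and Section~\ref{sec:concl} concludes.
\end{itemize}

\subsection{Previous work on survey and belief propagation}
\label{sec:prev}

Braunstein, M\'ezard and Zecchina~\cite{BMZ05} describe the $\SP(1)$
messages as probabilities of independent warnings. Our random set of
clauses is their set of warnings. Braunstein and Zecchina~\cite{BZ04}
proved the case $\rho=1$ of the equivalence on a dual graph,
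independently of~\cite{MMW07}. Kroc, Sabharwal and Selman~\cite{KSS07}
gave a combinatorial derivation of the same case, with two bits on each
edge. Our description~\eqref{eq:clause} of the clause compatibility is
their clause constraint, rewritten in terms of a set. The general
principle that pure survey propagation is BP on the fixed points of
warning propagation is explained by M\'ezard and
Montanari~\cite[Chapters 19--20]{MM09}.

For the whole range of $\rho$, the simplest earlier proof that we know
is that of Tu, Mao and Zhao~\cite{TMZ06,TMZ10}. They replace the MRF by
one on a Forney graph with a pair of states on each edge, derive the BP
equations for that model, and reduce them under a ``state-decoupling''
condition. They also observe that a factor $\rho$ can be inserted in
two of the SP messages without changing their
sum~\cite[Lemma 1]{TMZ10}.

The invariant that we propagate is the one found in~\cite{MMW07}. What
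we add is a direct way to verify it: the
identity~\eqref{eq:variable}, which places the cancellation of $\rho$
in the compatibility function itself, and the single sum for all three
clause values. The negative term in~\eqref{eq:variable} is similar in
spirit to the signed count of clusters in~\cite{KSS08}. No result from
these papers is assumed below.

\section{Background and set-up}
\label{sec:back}

In this section we fix notation, mostly that of~\cite{MMW07}, and
define the two algorithms to be compared.

\subsection{Formulas and belief propagation}

\paragraph{Basic notation:} A formula has a set $V$ of variables and a
set $C$ of clauses. Clause $a$ is a disjunction of literals on a
non-empty set $V(a)$ of distinct variables, and $C(i)$ is the set of
clauses containing variable $i$. For $i\in V(a)$, let
$s_{a,i}\in\{0,1\}$ be the value of $x_i$ that satisfies $a$, and let
$u_{a,i}:=1-s_{a,i}$. For $x\in\{0,1\}$, put
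$C^x(i):=\{b\in C(i): s_{b,i}=x\}$. The set $C(i)\setminus\{a\}$ is
the disjoint union of
\[
C^s_a(i):=C^{s_{a,i}}(i)\setminus\{a\}
\qquad\text{and}\qquad
C^u_a(i):=C^{u_{a,i}}(i).
\]
We write $\Ind{\cdot}$ for an indicator, and $\propto$ for equality up
to a positive constant factor.

\paragraph{Belief propagation:} Consider a distribution proportional to
$\prod_{i}\Psi_i(z_i)\prod_{a}\Psi_a(z_{V(a)})$, where each $z_i$
ranges over a finite set. BP passes non-negative messages according to
the rules
\begin{align}
M_{i\to a}(z_i)&\propto
 \Psi_i(z_i)\prod_{b\in C(i)\setminus\{a\}}M_{b\to i}(z_i),
 \label{eq:bpvar}\\
M_{a\to i}(z_i)&\propto
 \sum_{z_{V(a)\setminus\{i\}}}\Psi_a(z_{V(a)})
 \prod_{j\in V(a)\setminus\{i\}}M_{j\to a}(z_j).
 \label{eq:bpcl}
\end{align}
Its estimate for the marginal of $z_i$ is
$F_i(z_i)\propto\Psi_i(z_i)\prod_{b\in C(i)}M_{b\to i}(z_i)$.
Rescaling a message only rescales later messages, so we may choose the
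constants freely.

\subsection{Survey propagation}

In $\SP(\rho)$, clause $a$ sends a number $\eta_{a\to i}\in[0,1]$ to
variable $i$, and receives a triple in return. For $A\subseteq C(i)$,
write $Q_i(A):=\prod_{b\in A}(1-\eta_{b\to i})$. The updates are
\begin{align}
\Pi^u_{i\to a}&=\bigl[1-\rho\,Q_i(C^u_a(i))\bigr]\,Q_i(C^s_a(i)),
 \notag\\
\Pi^s_{i\to a}&=\bigl[1-Q_i(C^s_a(i))\bigr]\,Q_i(C^u_a(i)),
 \label{eq:spvar}\\
\Pi^*_{i\to a}&=Q_i(C^s_a(i))\,Q_i(C^u_a(i)),\notag\\[1ex]
\eta_{a\to i}&=\prod_{j\in V(a)\setminus\{i\}}
 \frac{\Pi^u_{j\to a}}{\Pi^u_{j\to a}+\Pi^s_{j\to a}+\Pi^*_{j\to a}}.
 \label{eq:spcl}
\end{align}
The estimated marginal at $i$ is obtained by
normalizing\footnote{We take $\mu_i(*)$ as in~\cite{TMZ10}. The arXiv
version of~\cite{MMW07} omits the factor $\rho$ in its display of
$\mu_i(*)$, but includes it in the corresponding BP marginal. This
choice has no effect on the updates.}
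\begin{equation}
\label{eq:mu}
\mu_i(x)=\bigl[1-\rho\,Q_i(C^x(i))\bigr]\,Q_i(C^{1-x}(i))
\quad(x=0,1),\qquad \mu_i(*)=\rho\,Q_i(C(i)).
\end{equation}

A run of either algorithm starts from given clause-to-variable
messages, computes the variable-to-clause messages from them, and then
updates messages in any order, singly or in parallel. The run
\emph{fails}, and stops, if it produces a BP message or an SP triple
that is identically zero.

\section{Belief propagation over partial assignments}
\label{sec:mrf}

We first recall the Markov random field of~\cite{MMW07}, and then prove
that BP on it is $\SP(\rho)$.

\subsection{Partial assignments and the extended MRF}

\begin{definition}
\label{def:valid}
A partial assignment $x\in\{0,1,*\}^V$ is \emph{invalid} for clause $a$
if $x_j=u_{a,j}$ for all $j\in V(a)$, or if this holds for all but one
$j$ and the remaining variable equals $*$. In every other case it is
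\emph{valid} for $a$. A variable $j\in V(a)$ is \emph{constrained} by
$a$ if $x_j=s_{a,j}$ and $x_\ell=u_{a,\ell}$ for all
$\ell\in V(a)\setminus\{j\}$.
\end{definition}

A \emph{state} of variable $i$ is a pair $z_i=(x_i,P_i)$, where either
$x_i\in\{0,1\}$ and $P_i\subseteq C^{x_i}(i)$, or $x_i=*$ and
$P_i=\emptyset$. The \emph{parent set} $P_i$ is meant to list the
clauses that constrain $i$. The extended MRF with weights
$\omega_o,\omega_*\geq0$ has the following factors.

\paragraph{Variable compatibilities:} We set $\Psi_i=\omega_o$ on the
states $(0,\emptyset)$ and $(1,\emptyset)$, $\Psi_i=\omega_*$ on
$(*,\emptyset)$, and $\Psi_i=1$ on all other states. Pairs $(x,P)$ that
are not states have $\Psi_i(x,P)=0$, and contribute nothing to BP.

\paragraph{Clause compatibilities:} We set $\Psi_a=1$ if $x$ is valid
for $a$ and, for each $j\in V(a)$, we have $a\in P_j$ exactly when $j$
is constrained by $a$. Otherwise $\Psi_a=0$.

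\subsection{Equivalence with survey propagation}

Relative to a clause $a\in C(i)$, each state of $i$ has exactly one of
three \emph{types}:
\[
\text{type $s$ if } a\in P_i,\qquad
\text{type $u$ if } x_i=u_{a,i},\qquad
\text{type $*$ otherwise.}
\]
Let $R^s_{i\to a},R^u_{i\to a},R^*_{i\to a}$ be the sums of
$M_{i\to a}$ over the states of each type. As in~\cite{MMW07}, each
initial message $M_{a\to i}$ is specified by three non-negative values
$M^s_{a\to i},M^u_{a\to i},M^*_{a\to i}$, one for each type and not all
zero.

\begin{theorem}[Maneva, Mossel and Wainwright]
\label{thm:main}
Let $\omega_*=\rho\in[0,1]$, and suppose that
\begin{enumerate}
\item[(a)] $\omega_o+\omega_*=1$, and
\item[(b)] initially $M^u_{a\to i}=M^*_{a\to i}$ for all $a\in C$ and
$i\in V(a)$.
\end{enumerate}
Start $\SP(\rho)$ from
$\eta_{a\to i}=M^s_{a\to i}/(M^s_{a\to i}+M^*_{a\to i})$, and update it
in the same order as BP on the extended MRF. Then, throughout the run,
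\begin{align}
M_{a\to i}(x_i,P_i)&\propto
 \begin{cases}
 \eta_{a\to i}&\text{if } a\in P_i,\\
 1-\eta_{a\to i}&\text{if } a\notin P_i,
 \end{cases}
 \tag{I}\label{eq:I}\\
\bigl(R^u_{i\to a},\,R^s_{i\to a},\,R^*_{i\to a}\bigr)&\propto
 \bigl(\Pi^u_{i\to a},\ \Pi^s_{i\to a}+\Pi^*_{i\to a},\
 \Pi^s_{i\to a}+\Pi^*_{i\to a}\bigr),
 \tag{II}\label{eq:II}
\end{align}
and the marginals agree: $\sum_P F_i(x,P)\propto\mu_i(x)$ for
$x\in\{0,1,*\}$.
\end{theorem}

\begin{proof}
By (b), relation~\eqref{eq:I} holds initially. We show that a variable
update turns inputs satisfying~\eqref{eq:I} into an output
satisfying~\eqref{eq:II}, and that a clause update does the reverse.

\medskip\noindent
\emph{From variable $i$ to clause $a$.} By (a), for every
$P\subseteq C(i)$,
\begin{equation}
\label{eq:variable}
\Psi_i(x,P)=\Ind{P\subseteq C^x(i)}-\rho\Ind{P=\emptyset}
\quad(x=0,1),\qquad
\Psi_i(*,P)=\rho\Ind{P=\emptyset}.
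\end{equation}
Let $W$ be a random subset of $C(i)\setminus\{a\}$ that contains each
$b$ independently with probability $\eta_{b\to i}$. By~\eqref{eq:I},
the product in~\eqref{eq:bpvar} is proportional to
$\Prob[W=P_i\setminus\{a\}]$. Sums over parent sets are therefore
expectations, and~\eqref{eq:variable} gives
\begin{alignat*}{2}
R^u_{i\to a}&=\E\,\Psi_i(u_{a,i},W)
 &&=\Prob[W\subseteq C^u_a(i)]-\rho\,\Prob[W=\emptyset],\\
R^s_{i\to a}&=\E\,\Psi_i(s_{a,i},W\cup\{a\})
 &&=\Prob[W\subseteq C^s_a(i)],\\
R^*_{i\to a}&=\E\bigl[\Psi_i(s_{a,i},W)+\Psi_i(*,W)\bigr]
 &&=\Prob[W\subseteq C^s_a(i)].
\end{alignat*}
The probability that $W$ misses a set $A\subseteq C(i)\setminus\{a\}$
is $Q_i(A)$. Hence, by~\eqref{eq:spvar}, the first line is
$\Pi^u_{i\to a}$ and the other two are
$Q_i(C^u_a(i))=\Pi^s_{i\to a}+\Pi^*_{i\to a}$. This is~\eqref{eq:II}.

\medskip\noindent
\emph{From clause $a$ to variable $i$.} Let
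$N:=\{j\in V(a):x_j\neq u_{a,j}\}$. Then $\Psi_a=1$ if and only if
\begin{equation}
\label{eq:clause}
N\neq\emptyset,\qquad\text{and}\qquad
a\in P_j\iff N=\{j\}\quad\text{for every } j\in V(a).
\end{equation}
Indeed, if $N=\{j\}$ and $x_j=*$, then $\Psi_a=0$,
and~\eqref{eq:clause} fails because $P_j=\emptyset$. In all other
cases, ``valid'' means $N\neq\emptyset$ and ``$j$ is constrained''
means $N=\{j\}$.

Fix the state $z_i$, and group the terms of~\eqref{eq:bpcl} by
$T:=N\setminus\{i\}$, which now determines $N$. The condition
$N\neq\emptyset$ and the condition for $j=i$ together say that
\begin{equation}
\label{eq:T}
T=\emptyset\ \text{ if } a\in P_i,\qquad\qquad
T\neq\emptyset\ \text{ if } a\notin P_i.
\end{equation}
Given such a $T$, each $z_j$ with $j\neq i$ ranges freely over one
type: type $u$ if $j\notin T$, type $s$ if $N=\{j\}$, and type $*$
otherwise. By~\eqref{eq:II}, types $s$ and $*$ have the same mass.
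Scaling the inputs so that~\eqref{eq:II} is an equality, the group
therefore contributes
\[
\prod_{j\in T}\bigl(\Pi^s_{j\to a}+\Pi^*_{j\to a}\bigr)
\prod_{j\in V(a)\setminus(T\cup\{i\})}\Pi^u_{j\to a}.
\]
Divided by
$\prod_{j\in V(a)\setminus\{i\}}
(\Pi^u_{j\to a}+\Pi^s_{j\to a}+\Pi^*_{j\to a})$,
this expression is a probability distribution on the subsets $T$ of
$V(a)\setminus\{i\}$. By~\eqref{eq:spcl}, it gives the empty set
probability $\eta_{a\to i}$. Summing over the sets allowed
by~\eqref{eq:T} yields~\eqref{eq:I}.

\medskip\noindent
\emph{Marginals.} Draw $W$ as before, but from all of $C(i)$. Then
$\sum_PF_i(x,P)\propto\E\,\Psi_i(x,W)$, which equals $\mu_i(x)$
by~\eqref{eq:variable} and~\eqref{eq:mu}.
\end{proof}

\paragraph{Remarks:}
\begin{enumerate}
\item The correspondence goes both ways, since~\eqref{eq:I} turns any
initialization of $\SP(\rho)$ into one of BP that satisfies (b). The
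updates use $\Pi^s_{i\to a}$ and $\Pi^*_{i\to a}$ only through their
sum, but BP also records them separately: in the scaling of the proof,
$M_{i\to a}(s_{a,i},\{a\})=\Prob[W=\emptyset]=\Pi^*_{i\to a}$.

\item Messages with $\eta_{a\to i}\in\{0,1\}$ are allowed.
By~\eqref{eq:II}, the message $M_{i\to a}$ vanishes exactly when the
corresponding SP triple does. Until that happens, the divisor in the
clause step is positive, and $M_{a\to i}$ is non-zero by~\eqref{eq:I}.
Thus the two runs fail at the same step or not at all.

\item The proof allows clauses of different lengths, and a different
parameter $\rho_i$ at each variable.
\end{enumerate}

\section{The constraint on the weights}
\label{sec:weights}

The clause step works because $R^s_{i\to a}=R^*_{i\to a}$. In this
section, which is not needed for Theorem~\ref{thm:main}, we show that
this equality forces the form~\eqref{eq:variable}, up to a weight for
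each of the two truth values.

\begin{proposition}
\label{prop:weights}
Let $\Psi_i$ be any non-negative function on the states of $i$,
extended by zero to other pairs. The following are equivalent:
\begin{enumerate}
\item[(i)] $R^s_{i\to a}=R^*_{i\to a}$ for every $a\in C(i)$ and all
incoming messages of the form~\eqref{eq:I};
\item[(ii)] there are constants $c_0,c_1,r$ such that, for all
$P\subseteq C(i)$,
\[
\Psi_i(x,P)=c_x\Ind{P\subseteq C^x(i)}-r\Ind{P=\emptyset}
\quad(x=0,1),\qquad \Psi_i(*,P)=r\Ind{P=\emptyset}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The expressions for $R^s_{i\to a}$ and $R^*_{i\to a}$ as expectations
hold for any $\Psi_i$. Under (ii), both equal
$c_{s_{a,i}}\Prob[W\subseteq C^s_a(i)]$.

Conversely, assume (i). Let $x\in\{0,1\}$, $a\in C^x(i)$ and
$P\subseteq C^x(i)\setminus\{a\}$. Taking
$\eta_{b\to i}=\Ind{b\in P}$ makes $W=P$ with probability one, so
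\[
\Psi_i(x,P\cup\{a\})=\Psi_i(x,P)+\Psi_i(*,P).
\]
Put $r:=\Psi_i(*,\emptyset)$ and $c_x:=\Psi_i(x,\emptyset)+r$. Since
$\Psi_i(*,P)=0$ for $P\neq\emptyset$, adding clauses one at a time
gives $\Psi_i(x,P)=c_x$ for every non-empty $P\subseteq C^x(i)$. This
is (ii).
\end{proof}

For the weights of the extended MRF, and a variable that occurs in some
clause, condition (ii) is exactly $\omega_o+\omega_*=1$.

\section{Conclusion}
\label{sec:concl}

The equivalence between $\SP(\rho)$ and belief propagation comes from
one local fact. The total weight of the values of a variable that do
not falsify its literal in a clause is the same whether or not that
clause is a parent. A clause therefore needs to know only which of its
literals are false, and it can answer with a single probability.

Proposition~\ref{prop:weights} accounts for restriction (a).
Restriction (b) is of a different nature: Maneva, Mossel and Wainwright
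report that, under (a), the values $M^u_{a\to i}$ and $M^*_{a\to i}$
approach each other in experiments even when they start apart. Our
proof shows that their equality is preserved, and does not address when
this convergence occurs.

\end{document}
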